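\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb}

\newcommand{\grp}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Iw}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Degree bounds for intertwining operators]{On the degrees of $p$-adic intertwining operators: a short proof by a linear recurrence}
\author{Claude}
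\date{Autonomous unpublished manuscript}


\begin{abstract}
Finis and Lapid showed that a linear bound on the support of supercuspidal matrix coefficients implies a linear bound, in terms of the level, on the degrees of the intertwining operators of a reductive $p$-adic group. We give a short proof of their theorem. A single Hecke operator is block triangular on the induced representation, and one change of variables computes its diagonal blocks. The truncated intertwining integrals therefore satisfy a linear recurrence, from which the bound can be read off.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group $\grp{G}$ over a $p$-adic field $F$ whose residue field has $q$ elements. We fix a special maximal compact subgroup $K_0$ of $G$, with principal congruence subgroups $K_n$. To a maximal parabolic subgroup $\grp{P}=\grp{M}\grp{U}$ and an irreducible smooth complex representation $\pi$ of $M$ one attaches the standard intertwining operators $M(s)=M_{\bar P|P}(\pi,s)$, $s\in\C$. They act between spaces of functions on $K_0$ that do not vary with $s$ (see \S\ref{SectionNotation}), and their matrix coefficients are rational in $q^{-s}$ \cite[IV.1.1]{Wa}. By the degree of a rational function we mean the larger of the degrees of its numerator and denominator, in lowest terms.

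The groups $\grp{U}$ and $\bar{\grp{U}}$ generate an $F$-simple normal subgroup $\hat{\grp{M}}$ of $\grp{G}$. Put $\hat K_n=K_n\cap\hat M$. This is a closed normal subgroup of $K_0$, which need not be open. Our subject is the following condition from \cite{FL}.

\begin{definition}
The group $G$ has property (BDmax) if there is a constant $C$, independent of $P$, $\pi$ and $n\ge1$, such that every matrix coefficient of the restriction of $M(s)$ to the $\hat K_n$-fixed vectors has degree at most $Cn$. It has property (BD) if (BDmax) holds for each of its Levi subgroups.
\end{definition}

Bounds of this kind were conjectured by Finis, Lapid and M\"uller, who proved them for $\GL(r)$ and $\SL(r)$ \cite{FLM12} and applied them to limit multiplicities \cite{FLM15}. Finis and Lapid \cite[Theorem 1]{FL} deduced (BD) in general from a bound on the support of supercuspidal matrix coefficients, called property (PSC). Recently Glazer, Lapid, Mao and Shusterman proved (PSC) for all groups, and concluded by means of that theorem that (BD) always holds \cite[Theorem 1.1, Corollary 1.5]{GLMS}.

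The purpose of this paper is to give a simpler proof of the theorem of Finis and Lapid (Theorem \ref{TheoremBD} below). Their proof first reduces to supercuspidal $\pi$ by factoring $M(s)$ into operators of co-rank one. It then clears a section off the small Bruhat cells one at a time by averaging, and estimates its support and its growing level at each step. The case where $P$ is conjugate to $\bar P$ requires a further argument.

We need none of these steps. We use one Hecke operator $A$, acting at a fixed level, and treat all $\pi$ and $P$ alike. The powers of $A$ compute the truncations of the integral defining $M(s)$. On the other hand, $A$ is block triangular, and (PSC) applies directly to the matrix coefficients of its diagonal blocks. This gives a polynomial annihilating $A$ (Theorem \ref{TheoremHecke}), and hence a closed formula \eqref{EqnClosed} for the intertwining integral in terms of boundedly many truncations. Besides (PSC), the proof uses only the classical facts recalled in \S\ref{SectionNotation}. It gives a constant $C$ that is linear in the constant of (PSC), and it retains the uniformity needed over number fields (\S\ref{SectionGlobal}).

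Several ingredients have precedents. The operator $A$ and the formula \eqref{EqnPowers} for its powers go back to Jacquet and Casselman \cite[\S4.1]{Ca}. Triangularity with respect to the Bruhat order is familiar for the Iwahori-fixed vectors of the unramified principal series (cf.\ \cite{Re}), and the contraction argument by which we check it also occurs in the proof of \cite[Lemma 2]{FL}. Recurrences for matrix coefficients that start at a point linear in the level are obtained in \cite[Theorem C]{AGKS}, with a constant depending on the representation. The closest result to Theorem \ref{TheoremHecke} is the linear bound in Bernstein's stabilization theorem \cite[Theorem 1.7]{GLMS}, which is derived there from (PSC) by successive averaging along the Bruhat filtration. What we add is the direct computation of the diagonal blocks and the passage from it to the degree bound.

\section{Notation} \label{SectionNotation}

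Let $\OOO$ be the valuation ring of $F$ and $\varpi$ a prime element, with $\abs{\varpi}=q^{-1}$. Boldface letters denote algebraic groups over $F$, and ordinary letters their groups of $F$-points. Choose a maximal split torus $\grp{T}_0$ of $\grp{G}$, with centralizer $\grp{M}_0$, and a minimal parabolic subgroup $\grp{P}_0=\grp{M}_0\grp{U}_0$. As in \cite[\S2]{FL}, we work with standard parabolic subgroups and their standard Levi decompositions. A bar indicates the opposite group. We write $\Sigma$ for the set of reduced roots of $\grp{T}_0$, $\grp{U}_\alpha$ for the root subgroups, and $W$ for the Weyl group.

The group $K_0$ is the stabilizer of a special point of the apartment of $\grp{T}_0$. Thus $G=P_0K_0$, and we may represent the elements of $W$ in $K_0$. Let $\rho$ be a faithful $F$-rational representation of $\grp{G}$ and $\Lambda$ a lattice in its space whose stabilizer in $G$ is $K_0$. Then
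\[
K_n=\{g\in G:\rho(g)\in1+\varpi^n\End_{\OOO}(\Lambda)\},\qquad n\ge1.
\]
Let $\norm{g}$ be the operator norm of $\Ad(g)$ with respect to a fixed $K_0$-stable lattice in $\Lie\grp{G}$. For a compact subgroup $K$ of $G$, averaging over $K$ is denoted by $e_K$.

Let $\Iw\subset K_0$ be the pointwise stabilizer of an alcove of the apartment adjacent to the special point. It is open, so we can fix $n_0\ge1$ with $K_{n_0}\subset\Iw$. For a parabolic subgroup $Q=LV$, let $W_Q\subset K_0$ be a set of representatives for the cosets $W^L\backslash W$, where $W^L$ is the Weyl group of $L$. We use the following structure theory (see \cite{BT}, \cite[\S\S3.1, 3.3]{Ti} and \cite[\S\S1, 6.3]{Ca}).

\begin{itemize}
\item[(A)] For every positive system $\Psi\subset\Sigma$, and any ordering of each of the two products,
\[
\Iw=(\Iw\cap M_0)\prod_{\alpha\in\Psi}(\Iw\cap U_\alpha)\prod_{\alpha\in-\Psi}(\Iw\cap U_\alpha).
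\]
Moreover, $t(\Iw\cap U_\alpha)t^{-1}\subset\Iw$ for all $t\in T_0$ with $\abs{\alpha(t)}\le1$.
\item[(B)] The group $G$ is the disjoint union of the open sets $Qw\Iw$, $w\in W_Q$.
\item[(C)] Write $w'\preceq w$ if $w$ lies in the closure of $Qw'\bar P_0$. This is a partial order on $W_Q$ (the Bruhat order).
\end{itemize}

For a smooth representation $\sigma$ of $L$, let $I_Q(\sigma)$ be the space of smooth functions $\varphi$ on $G$, with values in the space of $\sigma$, such that $\varphi(lvg)=\delta_Q(l)^{1/2}\sigma(l)\varphi(g)$ for $l\in L$, $v\in V$. Here $\delta_Q$ is the modulus character. The action of $G$ by right translation is written $g\varphi$. If $\sigma$ is irreducible, $\omega_\sigma$ denotes its central character. We need two facts about induction.

\begin{itemize}
\item[(D)] The pairing $(\varphi,\psi)=\int_{K_0}(\varphi(k),\psi(k))\,dk$ between $I_Q(\sigma)$ and $I_Q(\sigma^\vee)$ is non-degenerate and $G$-invariant. For any $w\in W$ it equals $\int_{w^{-1}\bar Vw}(\varphi(wy),\psi(wy))\,dy$, for a suitable Haar measure \cite[\S\S I.1, I.3]{Wa}.
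\item[(E)] Every irreducible smooth representation of a reductive $p$-adic group embeds in a representation parabolically induced from an irreducible supercuspidal one \cite[Theorem 5.1.2]{Ca}.
\end{itemize}

Finally, let $P=MU$ be maximal, with fundamental weight $\chi_P$. The character $\abs{\chi_P}$ of $P$, whose values are rational powers of $q$, is extended to $G$ by right $K_0$-invariance. For irreducible $\pi$ set $I_P(\pi,s)=I_P(\pi\abs{\chi_P}^s)$. If $\varphi\in I_P(\pi)$, then $\varphi_s=\abs{\chi_P}^s\varphi$ is the element of $I_P(\pi,s)$ with the same restriction to $K_0$. For $\operatorname{Re}s$ large, $M(s)$ is given by the absolutely convergent integrals \cite[IV.1.1]{Wa}
\begin{equation} \label{EqnIntegral}
\bigl((M(s)\varphi_s)(g),v^\vee\bigr)=\int_{\bar U}(\varphi_s(\bar ug),v^\vee)\,d\bar u,\qquad v^\vee\in\pi^\vee.
\end{equation}
Its matrix coefficients are the functions $\int_{K_0}((M(s)\varphi_s)(k),\varphi^\vee(k))\,dk$, where $\varphi^\vee\in I_{\bar P}(\pi^\vee)$.

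\section{The main result}

We state the support condition of \cite[Definition 7]{FLM12} in the form of \cite[Definition 3]{FL}. A smooth representation is quasicuspidal if all of its proper Jacquet modules are zero.

\begin{definition}
A connected semisimple subgroup $\grp{H}$ of $\grp{G}$ has property (PSC), with constant $c$, if for every quasicuspidal representation $\tau$ of $H$, every $n\ge1$ and all $K_n\cap H$-fixed vectors $v\in\tau$, $v^\vee\in\tau^\vee$, we have
\[
(\tau(h)v,v^\vee)=0\qquad\text{for all $h\in H$ with $\norm{h}>q^{cn}$.}
\]
\end{definition}

We always take $c$ to be a positive integer.

\begin{theorem}[Finis--Lapid] \label{TheoremBD}
If every connected semisimple normal subgroup of every proper Levi subgroup of $G$ has property (PSC), then $G$ has property (BD).
\end{theorem}

We will deduce this from a statement about a Hecke operator, which we now introduce. Fix a maximal parabolic subgroup $P=MU$. For a Levi subgroup $\grp{L}$, let $\grp{H}_L$ be the derived group of $\grp{L}\cap\hat{\grp{M}}$. It is a connected semisimple normal subgroup of $\grp{L}$.

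Let $\lambda$ be a positive multiple of the fundamental coweight of $P$. It is zero on the roots of $\grp{M}$, positive on those of $\grp{U}$, and lies in the span of the coroots of $\hat{\grp{M}}$. Hence, for any $w\in W$ and any $\grp{L}$, we can write $w\lambda=\mu+\nu$, where $\mu$ is orthogonal to the roots of $\grp{L}$ and $\nu$ is a combination of coroots of $\grp{H}_L$. We choose the multiple, in terms of the root system only, so that $\lambda$ and the finitely many $\nu$ are integral combinations of these coroots. Put
\[
a=\lambda(\varpi)^{-1},
\]
a central element of $M$. With $z_w=\mu(\varpi)^{-1}$ and $h_w=\nu(\varpi)^{-1}$ we have
\begin{equation} \label{EqnSplit}
waw^{-1}=z_wh_w,\qquad z_w\in Z(L),\quad h_w\in H_L.
\end{equation}
If $h_w\ne1$, then $\nu$ is positive on some root of $\grp{H}_L$, and so $\norm{h_w^m}\ge q^m$ for all $m\ge0$.

The next lemma is routine. It replaces $\hat K_n$ by a nearby group with an Iwahori factorization.

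\begin{lemma} \label{LemmaJ}
There is an integer $r\ge0$ such that the following holds for all $n\ge n_0$.
\begin{enumerate}
\item For $m\ge n+r$, the groups $a^{-m}(U\cap K_0)a^m$ and $a^m(\bar U\cap K_0)a^{-m}$ lie in $\hat K_n$.
\item There is a compact group $J=J_n$, with $\hat K_{n+r}\subset J\subset\hat K_n$, such that on the $J$-fixed vectors of any smooth representation of $G$ the operator $A=e_Ja$ satisfies
\begin{equation} \label{EqnPowers}
A^m=e_Ja^m=e_{J\cap\bar U}\,a^m,\qquad m\ge0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the sum of the intersections of $\Lambda$ with the weight spaces of $\lambda$. Choose $t\ge0$ with $\varpi^t\Lambda\subset\Lambda'$, and put $r=2t$. The rings $R=\End_{\OOO}(\Lambda)$ and $R'=\End_{\OOO}(\Lambda')$ satisfy $\varpi^tR\subset R'$ and $\varpi^tR'\subset R$. In a basis of $\Lambda'$ ordered by decreasing weights, $\rho(P)$ is block upper triangular, and $\rho(U)$ and $\rho(\bar U)$ are block upper and lower unitriangular. The map $g\mapsto a^{-1}ga$ multiplies the blocks above the diagonal by positive powers of $\varpi$, and its inverse does the same below the diagonal. This gives (1).

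Let $J=\{g\in\hat M:\rho(g)\in1+\varpi^{n+t}R'\}$. It lies between $\hat K_{n+r}$ and $\hat K_n$, and it contains $a^{-1}(J\cap P)a$ and $a(J\cap\bar U)a^{-1}$. By (A), any $g\in J\subset\Iw$ can be written as $\bar up$ with $\bar u\in\bar U$ and $p\in P$. By uniqueness, $\rho(\bar u)$ and $\rho(p)$ are the factors of $\rho(g)$ given by block Gaussian elimination, so they lie in $1+\varpi^{n+t}R'$. Since $\bar U\subset\hat M$, we get $J=(J\cap\bar U)(J\cap P)$.

If $v$ is fixed by $J$, then $a^mv$ is fixed by $J\cap P$, whence $e_Ja^mv=e_{J\cap\bar U}a^mv$. Therefore $Ae_Ja^mv=e_Je_{a(J\cap\bar U)a^{-1}}a^{m+1}v=e_Ja^{m+1}v$, and \eqref{EqnPowers} follows.
\end{proof}

\begin{theorem} \label{TheoremHecke}
Let $Q=LV$ be a parabolic subgroup such that $\grp{H}_L$ has property (PSC) with constant $c$. Let $\sigma$ be an irreducible supercuspidal representation of $L$, let $n\ge n_0$, and put $m_0=c(n+2r)+1$. Then
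\[
\prod_{w\in W_Q}A^{m_0}\bigl(A-\kappa_w\,\omega_\sigma(z_w)\bigr)=0\qquad\text{on }I_Q(\sigma)^{J_n},
\]
where the $\kappa_w$ are positive numbers independent of $\sigma$ and $n$.
\end{theorem}

Let us first see how this yields the degree bound.

\begin{proof}[Proof of Theorem \ref{TheoremBD}]
The hypothesis passes to Levi subgroups, so we only have to prove (BDmax) for $G$. We may fix $P$ and assume that $n\ge n_0$. Let $c$ be a common constant for the groups $\grp{H}_L$, $L\subset M$.

For $D\ge0$ let $\EE(D)$ be the span of the functions $s\mapsto q^{-xs}$ with $x\in\Q$, $\abs{x}\le D$. A rational function of $q^{-s}$ that is a quotient of two elements of $\EE(D)$ has degree at most $2D$. (If $l$ is a common denominator of the exponents, its degree in $q^{-s/l}$ is at most $2Dl$.) By compactness there is a number $d$ with
\begin{equation} \label{EqnD}
q^{-d}\le\abs{\chi_P}(ka^{\pm1})\le q^d,\qquad k\in K_0.
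\end{equation}
Since $G=PK_0$, right translation by $a^{\pm1}$ changes $\log_q\abs{\chi_P}$ by at most $d$.

Let $\pi$ be an irreducible representation of $M$, let $\varphi\in I_P(\pi)$ be fixed by $\hat K_n$, and let $v^\vee\in\pi^\vee$. Consider the truncated integrals
\[
S_m(s)=\int_{a^{-m}(J\cap\bar U)a^m}\abs{\chi_P}(\bar u)^s\,(\varphi(\bar u),v^\vee)\,d\bar u,\qquad m\ge0.
\]
By the preceding remark, $S_m\in\EE(2dm)$. For $\operatorname{Re}s$ large, $S_m(s)$ converges to the value $S_\infty(s)$ of \eqref{EqnIntegral} at $g=1$. By \eqref{EqnPowers} and the substitution $\bar u\mapsto a^m\bar ua^{-m}$,
\begin{equation} \label{EqnTruncated}
\vol(J\cap\bar U)\,\bigl((A^m\varphi_s)(1),v^\vee\bigr)=\int_{J\cap\bar U}(\varphi_s(\bar ua^m),v^\vee)\,d\bar u=\xi(s)^mS_m(s),
\end{equation}
where $\xi(s)=\delta_P(a)^{-1/2}\omega_\pi(a)\abs{\chi_P}(a)^s$.

By (E) and induction in stages, there are $Q=LV\subset P$ and an irreducible supercuspidal representation $\sigma$ of $L$ such that $I_P(\pi,s)$ embeds in $I_Q(\sigma\abs{\chi_P}^s)$ for all $s$. Put $m_1=\abs{W}m_0$, and let $X$ denote the shift $m\mapsto m+1$ on sequences. Theorem \ref{TheoremHecke} and \eqref{EqnTruncated} show that the sequence $(S_m(s))_{m\ge m_1}$ is annihilated by
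\[
\prod_{w\in W_Q}(X-\gamma_w(s)),\qquad\text{where}\quad\gamma_w(s)=\kappa_w\,\omega_\sigma(z_w)\abs{\chi_P}(z_w)^s\,\xi(s)^{-1}.
\]
We have $\gamma_w\in\EE(2d)$ by \eqref{EqnD}, because $\abs{\chi_P}(z_w)=\abs{\chi_P}(waw^{-1})=\abs{\chi_P}(wa)$.

Let $\sum_{j=0}^{\ell}f_j(s)X^j$ be the product of those factors $X-\gamma_w(s)$ for which $\gamma_w$ is not identically $1$. Then $\ell\le\abs{W}$ and $f_j\in\EE(2d(\ell-j))$. The sequence $\sum_jf_j(s)S_{m+j}(s)$, $m\ge m_1$, is annihilated by a power of $X-1$, so it is a polynomial in $m$. For $\operatorname{Re}s$ large it converges, and is therefore constant. Equating its limit with its first term gives
\begin{equation} \label{EqnClosed}
S_\infty(s)\prod_{w:\,\gamma_w\not\equiv1}(1-\gamma_w(s))=\sum_{j=0}^{\ell}f_j(s)\,S_{m_1+j}(s).
\end{equation}
The product on the left is not identically zero, and does not depend on $\varphi$ or $v^\vee$. Both this product and the right-hand side belong to $\EE(D)$ for $D=2d\abs{W}(m_0+1)$.

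The $K_0$-translates of $\varphi$ are again fixed by $\hat K_n$. So every matrix coefficient of $M(s)$ on the $\hat K_n$-fixed vectors is a finite linear combination of functions of the form $S_\infty$. By \eqref{EqnClosed}, its degree is at most
\[
2D=4d\abs{W}\bigl(c(n+2r)+2\bigr).\qedhere
\]
\end{proof}

It remains to establish the identity for $A$.

\begin{proof}[Proof of Theorem \ref{TheoremHecke}]
Since $J\subset\Iw$, fact (B) gives $I_Q(\sigma)^J=\bigoplus_{w\in W_Q}E_w$, where $E_w$ consists of the functions supported in $Qw\Iw$. Likewise $I_Q(\sigma^\vee)^J=\bigoplus_wE_w^\vee$. The space $E_w$ pairs non-degenerately with $E_w^\vee$ and trivially with the other summands.

\emph{The operator $A$ is block triangular.} By (A),
\[
\Iw a\Iw=(\Iw\cap\bar P_0)(\Iw\cap U_0)a\Iw=(\Iw\cap\bar P_0)a\Iw\subset\bar P_0\Iw\subset\bar P_0U_0.
\]
Suppose that $\varphi\in E_w$ and that $(A\varphi)(g)=\int_J\varphi(gja)\,dj$ is non-zero for some $g\in Qw'\Iw$. Then $w\in Qw'\Iw a\Iw$, so $wu\in Qw'\bar P_0$ for some $u\in U_0$. The set $Qw'\bar P_0$ is stable under $T_0$ on both sides, so it contains $wtut^{-1}$ for all $t\in T_0$. Letting $tut^{-1}$ tend to $1$, we find $w'\preceq w$. By (C), this is the asserted triangularity.

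Let $A_w\in\End(E_w)$ be the diagonal blocks of $A$. It now suffices to show that
\begin{equation} \label{EqnBlock}
A_w^{m_0+1}=\kappa_w\,\omega_\sigma(z_w)\,A_w^{m_0}.
\end{equation}
The diagonal blocks of $A^m$ are the $A_w^m$. Hence \eqref{EqnPowers} gives $(A_w^m\varphi,\psi)=(a^m\varphi,\psi)$ for $\varphi\in E_w$ and $\psi\in E_w^\vee$.

\emph{Computation of the diagonal blocks.} Let $N=w^{-1}\bar Vw$, and let $N^-$, $N^0$, $N^+$ be its intersections with $\bar U$, $M$, $U$. Multiplication identifies $N^-\times N^0\times N^+$ with $N$, compatibly with Haar measures. By (A) we have $Qw\Iw=Qw(\Iw\cap N^-)(\Iw\cap N^0)(\Iw\cap N^+)$. Since $Q\cap\bar V=1$, it follows that for $x^-\in N^-$, $x^0\in N^0$ and $x^+\in N^+$,
\begin{equation} \label{EqnBox}
wx^-x^0x^+\in Qw\Iw\iff x^-,x^0,x^+\in\Iw.
\end{equation}
Put $b=waw^{-1}$ and $\kappa_w=\delta_Q(b)^{1/2}\abs{\det(\Ad(a)|_{\Lie N^-})}$. By (D),
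\[
(a^m\varphi,\psi)=\int_N(\varphi(wya^m),\psi(wy))\,dy.
\]
Substitute $y=(a^mx^-a^{-m})x^0x^+$. Then $wya^m=b^mwx^-x^0(a^{-m}x^+a^m)$, and the integral becomes
\[
\kappa_w^m\iiint\Bigl(\sigma(b^m)\varphi\bigl(wx^-x^0(a^{-m}x^+a^m)\bigr),\ \psi\bigl(w(a^mx^-a^{-m})x^0x^+\bigr)\Bigr)\,dx^-\,dx^0\,dx^+.
\]
By \eqref{EqnBox}, the support of $\varphi$ confines $x^-$ and $x^0$ to $\Iw$, and the support of $\psi$ confines $x^+$ to $\Iw$. Let $m\ge m_0$. Since $m\ge n+2r$, Lemma \ref{LemmaJ}(1) shows that $a^{-m}x^+a^m$ and $a^mx^-a^{-m}$ lie in $\hat K_{n+r}$. This group is normal in $K_0$ and fixes $\varphi$ and $\psi$, so both elements may be deleted. Using \eqref{EqnSplit}, we obtain
\begin{equation} \label{EqnKey}
(A_w^m\varphi,\psi)=\bigl(\kappa_w\,\omega_\sigma(z_w)\bigr)^m\iiint\bigl(\sigma(h_w^m)\varphi(wx^-x^0),\ \psi(wx^0x^+)\bigr)\,dx^-\,dx^0\,dx^+,
\end{equation}
where all three variables are restricted to $\Iw$.

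We claim that the integral in \eqref{EqnKey} is independent of $m\ge m_0$. This is clear if $h_w=1$. Otherwise $\norm{h_w^m}\ge q^m>q^{c(n+r)}$. The values of $\varphi$ and $\psi$ on $K_0$ are fixed by $K_{n+r}\cap H_L$, since this group lies in the normal subgroup $\hat K_{n+r}$ of $K_0$. The restriction of $\sigma$ to $H_L$ is quasicuspidal, because the unipotent radical of a proper parabolic subgroup of $H_L$ is also that of a proper parabolic subgroup of $L$. Thus the integrand vanishes by (PSC). This proves the claim, and \eqref{EqnBlock} follows on comparing $m=m_0$ with $m=m_0+1$.
\end{proof}

\begin{remark} \label{RemarkConstant}
For a given $P$, the constant
\[
C=4d\abs{W}\bigl(c(n_0+2r)+2\bigr)
\]
works for all $n\ge1$. It is linear in $c$. The constant of \cite[Lemma 5, Remark 1]{FL} grows like $c^{k-1}$, where $k$ is the number of $(P,\bar P)$-double cosets in $G$.
\end{remark}

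\section{Global uniformity} \label{SectionGlobal}

The application to limit multiplicities requires a constant that does not depend on the place. Let $\grp{G}$ now be defined over a number field $k$. As in \cite[\S2]{FL}, we take $\rho$, $\Lambda$ and the lattice in $\Lie\grp{G}$ to be defined globally, in such a way that the resulting groups $K_{0,v}$ are special at all finite places $v$.

\begin{corollary}
Let $S$ be a set of finite places of $k$. If the groups $\grp{G}(k_v)$, $v\in S$, satisfy the hypothesis of Theorem \ref{TheoremBD} with a common constant $c$, then they have property (BD) with a common constant $C$.
\end{corollary}

\begin{proof}
By Remark \ref{RemarkConstant} we have to bound $\abs{W}$, $d$, $r$ and $n_0$, and by Theorem \ref{TheoremBD} we may disregard finitely many places. The convexity theorem of Bruhat and Tits \cite[Proposition 4.4.4]{BT} says that for $t\in T_0$ the Iwasawa projection of $K_0t$ lies in the convex hull of the $W$-orbit of the projection of $t$. So we can take $d=\max_{w\in W}\abs{\langle\chi_P,w\lambda\rangle}$ in \eqref{EqnD}. This number and $\abs{W}$ are bounded, since only finitely many root systems occur.

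For almost all $v$, the closure of $\grp{G}$ in $\GL(\Lambda_v)$ is a reductive group scheme over $\OOO_v$, and $K_{0,v}$ is its hyperspecial group of integral points \cite[\S3.9]{Ti}. The torus $\grp{T}_0$ extends to a split torus of this scheme. Hence $\Lambda_v$ is the sum of its weight sublattices, and we can take $r=0$. Moreover, $K_{1,v}$ is the kernel of the reduction map, so it lies in $\Iw$, and we can take $n_0=1$. The same reasoning applies to the standard Levi subgroups of $\grp{G}(k_v)$.
\end{proof}

This is the uniformity on which the global results of \cite[\S4]{FL} rest. We refer to that section and to \cite[Corollary 1.6]{GLMS} for the consequences for limit multiplicities.

\end{document}
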